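\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CWS}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
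\newtheorem{question}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{introthm}{Theorem~\ref{thm:main}}
\newtheorem*{introcor}{Corollary~\ref{cor:universal}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Cyclic weighted shifts with prescribed block sizes]{Invariant hyperbolic curves and cyclic weighted shifts with prescribed block sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which hyperbolic plane curves have a determinantal representation by a block cyclic weighted shift matrix with any given list of block sizes. For complex matrices, the only conditions beyond hyperbolicity and cyclic invariance are linear, and they are given by matching numbers of a cycle. For real matrices and dihedral invariance there is exactly one further condition, which concerns the roots of a single univariate polynomial. The case of equal blocks is a theorem of Simon and Vinzant. As applications, we classify the block sizes that suffice for all invariant curves of a given degree, and we describe the numerical ranges that occur for each list of block sizes.
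\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the ways in which a symmetry of a hyperbolic curve can act on a determinantal representation. A form $f\in\R[t,x,y]_d$ with $f(1,0,0)=1$ is \emph{hyperbolic} if $f(t,a,b)\in\R[t]$ has only real roots for all $(a,b)\in\R^2$. Any matrix $A\in\C^{d\times d}$ gives such a form,
\[
F_A=\det\left(tI+\tfrac12(x-\ii y)A+\tfrac12(x+\ii y)A^*\right),
\]
and by the theorem of Helton and Vinnikov \cite{HV} there are no others. See \cite{GKVW,Han,PV} for later proofs of this fact.

Let the cyclic group $C_n$ act on the $(x,y)$-plane by rotations, and let $D_{2n}$ be generated by $C_n$ and the reflection $y\mapsto-y$. For $\Gamma=C_n$ or $D_{2n}$, write $\HH_d^\Gamma$ for the set of $\Gamma$-invariant hyperbolic forms of degree $d$. A unitary representation of $C_n$ on $\C^d$ is specified by the multiplicities $\bd=(d_0,\dots,d_{n-1})\in\N^n$ of its characters, where $\N=\{0,1,\dots\}$ and $d=|\bd|=\sum d_i$. The matrices compatible with it are the \emph{block cyclic weighted shift matrices} with block sizes $\bd$. For $\F=\R$ or $\C$, these form the space
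\[
\CWS_\F(\bd)=\left\{(A_{ij})_{i,j\in\Z/n}\ :\ A_{ij}\in\F^{d_i\times d_j},\ A_{ij}=0\text{ unless }j=i+1\right\}.
\]
If $A\in\CWS_\C(\bd)$ then $F_A\in\HH_d^{C_n}$, and if $A$ is also real then $F_A\in\HH_d^{D_{2n}}$.

The converse problem goes back to Chien and Nakazato \cite{CN}, who solved it for $\bd=(1,\dots,1)$ and $n=3,4$. Lentzos and Pasley \cite{LP} treated $\bd=(1,\dots,1)$ for every $n$. The main theorem of Simon and Vinzant \cite[Theorem~6.1]{SV} covers equal blocks $\bd=(q,\dots,q)$: every form in $\HH_{qn}^{C_n}$ is $F_A$ with $A\in\CWS_\C(\bd)$, and $A$ can be taken real if the form is dihedrally invariant. They ask whether the same holds for nearly equal blocks when $n$ does not divide $d$.

We solve the problem for every $\bd$, over both fields, with no assumption on the singularities of the curve. In general not every invariant form occurs, and the answer is expressed in terms of dominoes. Let $\be_i$, for $i\in\Z/n$, be the unit vectors of $\Z^n$, and let $\one$ be their sum. The \emph{domino} at position $i$ is $\be_i+\be_{i+1}$. For $\bc\in\N^n$, let $\nu(\bc)$ be the largest number of dominoes, repetitions allowed, whose sum is at most $\bc$ in every coordinate. The support of $\bc$ splits into \emph{runs}, the maximal sets of cyclically consecutive indices. Writing $\bc_C$ for the part of $\bc$ supported on a run $C$, we put
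\[
\delta(\bc)=|\bc|-2\nu(\bc)\qquad\text{and}\qquad\sigma(\bc)=\sum_C\left\lfloor\nu(\bc_C)/2\right\rfloor .
\]
Finally, a $C_n$-invariant form $f$ has a Fourier expansion
\begin{equation}\label{eq:fourier}
f(t,\cos\theta,\sin\theta)=\sum_{w\in\Z}f_w(t)\,e^{-\ii nw\theta},\qquad f_{-w}=\overline{f_w}.
\end{equation}

\begin{introthm}
Let $n\geq1$, $\bd\in\N^n$, $d=|\bd|$ and $q=\min_i d_i$.
\begin{itemize}
\item[(a)] A form $f\in\HH_d^{C_n}$ equals $F_A$ for some $A\in\CWS_\C(\bd)$ if and only if $f_w=0$ for $w>q$ and $t^{\delta(\bd-w\one)}$ divides $f_w$ for $0\leq w\leq q$.
\item[(b)] A form $f\in\HH_d^{D_{2n}}$ equals $F_A$ for some $A\in\CWS_\R(\bd)$ if and only if it satisfies the conditions in {\rm(a)} and $f_q$ either is zero or has at most $4\,\sigma(\bd-q\one)$ roots outside $\R\cup\ii\R$, counted with multiplicity.
\end{itemize}
\end{introthm}

Thus over $\C$ the forms $F_A$ are exactly the hyperbolic members of an explicit linear space. Over $\R$ there is an obstruction that cannot be seen with equal blocks: a dihedrally invariant form may have a complex representation with block sizes $\bd$ but no real one (Example~\ref{ex:real}). The theorem also identifies the block sizes that work for all forms at once.

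\begin{introcor}
Let $|\bd|=d=qn+m$ with $0\leq m<n$. Then $A\mapsto F_A$ maps $\CWS_\C(\bd)$ onto $\HH_d^{C_n}$ if and only if $\bd\geq q\one$ and $\delta(\bd-q\one)\leq1$. It maps $\CWS_\R(\bd)$ onto $\HH_d^{D_{2n}}$ if and only if, in addition, $q=0$ or $\sigma(\bd-q\one)=\lfloor m/4\rfloor$.
\end{introcor}

The nearly equal block sizes $(q+1,\dots,q+1,q,\dots,q)$ pass both tests. This special case answers Question~8.2 and proves Conjectures~7.3 and~7.7 of \cite{SV}.

The constructions in \cite{LP,SV} follow Dixon's method as developed in \cite{PV} and start from a smooth curve. For most $\bd$ the curves in question are all singular at the points $[0:1:\pm\ii]$, and we show that the whole problem is local at these points. To pass from a local solution to a Hermitian pencil we use matrix spectral factorization, an idea that Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW} applied to curves without symmetry. Modules over the coordinate ring of the curve were used for related purposes by Hanselka \cite{Han}. The local problem is governed by a Newton polygon. In this respect it resembles the converse to Mazur's inequality \cite{KR} and the description of the parabolic Hitchin image by Baraglia and Kamgarpour \cite{BK}, although we use neither result.

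Section~\ref{sec:graded} sets up the local problem, and Section~\ref{sec:global} shows that it is equivalent to the original one. We solve it for Newton polygons with one side in Section~\ref{sec:pure}. Section~\ref{sec:domino} contains the combinatorics needed to share the blocks among several sides, and Section~\ref{sec:main} completes the proof. We turn to numerical ranges in Section~\ref{sec:range} and end with open questions in Section~\ref{sec:questions}.

\section{Block sizes and graded polynomials}\label{sec:graded}

Throughout, $(\Gamma,\F)$ is either $(C_n,\C)$ or $(D_{2n},\R)$, and $\omega=e^{2\pi\ii/n}$. We write $\D\subset\N^n$ for the set of sums of dominoes, including $\zero$. Inequalities between vectors are coordinatewise, and $|\bc|$ is called the \emph{size} of $\bc$.

Let $R=\F[[u]]$ and $K=\F((u))$. Give the monomial $t^au^j$ the \emph{weight} $a+2j$. Weights modulo $n$ define a $\Z/n$-grading on $K[t]$, and we call a polynomial \emph{graded} if it is homogeneous for this grading. In a monic graded polynomial of degree $d$ in $t$, each monomial has weight $d-nw$ for an integer $w$, which we call its \emph{winding number}.

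Given $f\in\HH_d^\Gamma$, write it in the coordinates $t$, $u=x+\ii y$, $v=x-\ii y$ and set $v=1$. The result $p_f(t,u)$ is monic in $t$ and determines $f$. The monomials $t^au^jv^k$ of $f$ have $k-j=nw$ with $w\in\Z$, and then $a+2j=d-nw$. So $p_f$ is graded, and $f_w(t)$ is its part of winding number $w$, evaluated at $u=1$. The reflection exchanges $u$ and $v$, as does complex conjugation, so $p_f\in\F[t,u]$.

\begin{defn}\label{def:admit}
A monic graded polynomial $p\in R[t]$ {\bf admits} $\bd\in\N^n$ if $p=\det(tI+M)$ for a matrix $M\in R^{d\times d}$ of the following kind. The indices $a\in\{1,\dots,d\}$ carry labels $\kappa(a)\in\Z/n$, with $d_i$ labels equal to $i$, and
\begin{equation}\label{eq:type}
u^j\text{ occurs in }M_{ab}\text{ only if }\kappa(b)-\kappa(a)\equiv1-2j\pmod n.
\end{equation}
\end{defn}

Equivalently, there is a graded $R[t]$-module $L$, free over $R$, on which $t$ has characteristic polynomial $p$ and for which $L/uL$ has dimension $d_i$ in degree $i$. Indeed, a homogeneous basis of $L/uL$ lifts to a homogeneous basis $(\xi_a)$ of $L$, and we take $\kappa(a)=\deg\xi_a$ and $t\xi_a=-\sum_bM_{ab}\xi_b$. Taking $M=0$ shows that $t^a$ admits every vector of size $a$.

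\begin{lem}\label{lem:add}
Let $p_1,p_2\in R[t]$ be monic and graded. Then $p_1p_2$ admits $\bd$ if and only if $\bd=\bd^1+\bd^2$, where $p_1$ admits $\bd^1$ and $p_2$ admits $\bd^2$.
\end{lem}

\begin{proof}
Direct sums give one implication. For the other, by induction on $\deg p_1$ we may assume that $p_1$ is nonconstant and is not a product of two nonconstant monic graded polynomials in $R[t]$. Let $L$ be a module for $p_1p_2$ and $\bd$. The kernel of $p_1$ on $L\otimes K$ is nonzero and graded, so it contains a homogeneous $\xi\neq0$. The annihilator of $\xi$ in $K[t]$ is a graded ideal, and hence its monic generator is a graded divisor of $p_1$. By Gauss's lemma this divisor and its cofactor lie in $R[t]$, so the divisor is $p_1$.

It follows that $L'=L\cap K[t]\xi$ and $L/L'$ are graded $R[t]$-modules, free over $R$, with characteristic polynomials $p_1$ and $p_2$. The sequence $0\to L'\to L\to L/L'\to0$ stays exact modulo $u$, which gives the decomposition of $\bd$.
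\end{proof}

The next lemma shows where dominoes come from.

\begin{lem}\label{lem:necessary}
Suppose that $p$ admits $\bd$ and contains a monomial $t^{d-\ell}u^j$ of winding number $w$. Then there is a vector $\bc$ with $\zero\leq\bc\leq\bd$, $|\bc|=\ell$ and $\bc-w\one\in\D$.
\end{lem}

\begin{proof}
In the expansion of $\det(tI+M)$, the monomial arises from a permutation $\pi$ of a set of $\ell$ indices and a term $u^{j_a}$ in each entry $M_{a,\pi(a)}$, with $\sum j_a=j$. Let $\bc$ count the labels of these indices. By \eqref{eq:type}, we can travel on the $n$-cycle from $\kappa(a)$ to $\kappa(\pi(a))$ by one step of $+1$ followed by $j_a$ steps of $-2$. These paths join into closed walks of total displacement $\ell-2j=nw$. So the number of forward crossings of the edge from $i$ to $i+1$, minus the number of backward crossings, is $w$. There are $c_i$ forward crossings, and each step of $-2$ crosses two consecutive edges backwards. Hence $\bc-w\one$ is a sum of $j$ dominoes.
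\end{proof}

\section{From power series to Hermitian pencils}\label{sec:global}

In this section we show that positivity imposes no conditions beyond hyperbolicity.

\begin{thm}\label{thm:global}
A form $f\in\HH_d^\Gamma$ equals $F_A$ for some $A\in\CWS_\F(\bd)$ if and only if $p_f$ admits $\bd$ over $\F$.
\end{thm}

We use the matrix Fej\'er--Riesz theorem in the following form. See \cite{EJL}, where the transposed version and its uniqueness are discussed.

\begin{thm*}[Matrix Fej\'er--Riesz]
Let $W(u)$ be a square matrix of Laurent polynomials that is positive definite at all but finitely many points of the unit circle. There is a unique matrix polynomial $Q(u)$ such that $W=Q^*Q$ on the unit circle, $Q(u)$ is invertible for $|u|<1$, and $Q(0)$ is positive definite.
\end{thm*}

First we replace power series by polynomials.

\begin{lem}\label{lem:poly}
Let $p\in\F[t,u]$ be monic and graded, squarefree in $K[t]$, and not divisible by $t$. If $p$ admits $\bd$, then the matrix $M$ in Definition~\ref{def:admit} can be chosen with entries in $\F[u]$.
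\end{lem}

\begin{proof}
Let $L$ be a module for $p$ and $\bd$, and let $V=L\otimes K$. Since $p$ is squarefree, $V$ is a cyclic $K[t]$-module with finitely many submodules. Since $t$ acts invertibly, the degree zero part $V_0$ generates $V$. A vector space over $\F$ is not a finite union of proper subspaces, so some single element of $V_0$ generates $V$. We may therefore identify $V$ with $K[t]/(p)$ as a graded module.

For $0\leq a<d$, the coefficients of $t^a$ in the elements of $L$ of $t$-degree at most $a$ form a fractional ideal $u^{m_a}R$. Choose a homogeneous $\xi_a\in L$ with leading term $u^{m_a}t^a$. As $L$ contains $u^NR[t]/(p)$ for large $N$, we may truncate the other coefficients of $\xi_a$ to Laurent polynomials. The $\xi_a$ form a basis of $L$. Their transition matrix to $1,t,\dots,t^{d-1}$ is triangular with monomial diagonal, and so is invertible over $\F[u,u^{-1}]$. The matrix of $t$ in this basis then has entries in $R\cap\F[u,u^{-1}]=\F[u]$.
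\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
If $f=F_A$, then $M=\frac12(A+uA^*)$ shows that $p_f$ admits $\bd$.

Conversely, suppose that $p_f$ admits $\bd$. Write $f=t^ag_1g_2\cdots$, where $g_k$ is the product of the irreducible factors other than $t$ that have multiplicity at least $k$, normalized by $g_k(1,0,0)=1$. Each $g_k$ is hyperbolic and $\Gamma$-invariant. A direct sum of block cyclic weighted shifts is again one after reordering the basis. So by Lemma~\ref{lem:add} we may assume that $f$ is squarefree and not divisible by $t$. The discriminant of $f$ with respect to $t$ is then a nonzero binary form, and Lemma~\ref{lem:poly} gives a polynomial matrix $M(u)$ for $p_f$ and $\bd$.

Put $H(\theta)=e^{-\ii\theta}M(e^{2\ii\theta})$. By homogeneity,
\[
\det(tI+H(\theta))=e^{-\ii d\theta}p_f(e^{\ii\theta}t,e^{2\ii\theta})=f(t,\cos\theta,\sin\theta).
\]
The roots $\lambda_1,\dots,\lambda_d$ of this polynomial are real, and they are distinct for all but finitely many $\theta$ modulo $2\pi$. Define
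\[
W=\sum_{k=1}^d\adj(\lambda_kI+H)^*\adj(\lambda_kI+H).
\]
This expression is a symmetric polynomial in the $\lambda_k$, so it is a trigonometric polynomial in $\theta$. Since $H(\theta+\pi)=-H(\theta)$, it has period $\pi$, and we regard it as a Laurent polynomial in $u=e^{2\ii\theta}$. When the $\lambda_k$ are distinct, the adjugates are nonzero multiples of the spectral projections of $H$, so $W$ is positive definite. Moreover $\adj(\lambda_kI+H)H=-\lambda_k\adj(\lambda_kI+H)$, so $WH$ is Hermitian.

Let $Q$ be the Fej\'er--Riesz factor of $W$. The rational matrix $N=QMQ^{-1}$ has no poles in $|u|<1$. At all but finitely many points of the unit circle,
\[
e^{-\ii\theta}N=(Q^{-1})^*\,WH\,Q^{-1}
\]
is Hermitian with eigenvalues $-\lambda_k$. These are bounded, so $N$ has no poles on the circle either. We also obtain the identity $N(u)=uN(1/\bar u)^*$. It shows that $N$ has no finite poles and grows at most linearly, and then that $N=\frac12(A+uA^*)$ with
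\[
A=2\,Q(0)M(0)Q(0)^{-1}.
\]
Thus $\det(tI+\frac12A+\frac12uA^*)=p_f$, which means that $F_A=f$.

It remains to check the shape of $A$. Order the indices by their labels and let $\Omega=\diag(\omega^{\kappa(a)})$. Condition \eqref{eq:type} says that $M(\omega^2u)=\omega\,\Omega M(u)\Omega^*$. Hence $H(\theta+2\pi/n)=\Omega H(\theta)\Omega^*$ and $W(\omega^2u)=\Omega W(u)\Omega^*$. By uniqueness, $\Omega^*Q(\omega^2u)\Omega=Q(u)$, so $Q(0)$ is block diagonal. Since $M(0)\in\CWS_\F(\bd)$, we get $A\in\CWS_\C(\bd)$. If $\F=\R$, then $H(-\theta)=\overline{H(\theta)}$ and $W(\bar u)=\overline{W(u)}$. Uniqueness now gives $\overline{Q(\bar u)}=Q(u)$, so $Q(0)$ and $A$ are real.
\end{proof}

\section{Newton polygons with one side}\label{sec:pure}

Let $p\in R[t]$ be monic and graded of degree $\ell\geq1$, and suppose that its constant coefficient has finite order $e$ in $u$. We call $p$ \emph{pure} if the coefficient of $t^{\ell-a}$ has order at least $ae/\ell$ for every $a$. Equivalently, all of its roots have valuation $e/\ell$. The \emph{type} of $p$ is the pair $(\ell,w)$, where $nw=\ell-2e$. The cases $w\neq0$ and $w=0$ behave differently.

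\begin{prop}\label{prop:nonzero}
A pure polynomial $p$ of type $(\ell,w)$ with $w\neq0$ admits $\bc\in\N^n$ if and only if $|\bc|=\ell$ and $\bc-w\one\in\D$.
\end{prop}

\begin{proof}
Necessity is Lemma~\ref{lem:necessary}, applied to $u^e$. Conversely, write $\bc-w\one=\sum b_i(\be_i+\be_{i+1})$ with $b_i\in\N$, so that $\sum b_i=e$. Form a directed multigraph on $\Z/n$ with $c_i$ forward arcs $i\to i+1$, of displacement $1$, and $b_i$ backward arcs $i+2\to i$, of displacement $-2$. The vertex $i$ has in-degree and out-degree $w+b_{i-2}+b_{i-1}+b_i$. So the arcs of each connected component form a closed walk.

We claim that all arcs lie in one component. If $w>0$, this holds because every $c_i$ is positive. If $w<0$, the total displacement $nw$ is negative, so some component has negative displacement. Any such component visits at least one of every two consecutive vertices, and therefore contains all of the $\ell\geq1$ forward arcs. Another component with arcs would have only backward arcs. It would then have negative displacement and contain the forward arcs too, which is absurd.

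Follow a closed walk through all the arcs. Let $\kappa(1),\dots,\kappa(\ell)$ be the starting points of its forward arcs, and let $j_a$ be the number of backward arcs directly after the $a$th one. Then $\kappa(a+1)\equiv\kappa(a)+1-2j_a$ and $\sum j_a=e$. As in the classical cycle lemma, we restart the walk just after an index that maximizes $j_1+\dots+j_a-ae/\ell$. This achieves $j_1+\dots+j_a\leq ae/\ell$ for all $a$.

Write $p=t^\ell+\sum_a\alpha_at^{\ell-a}$, and let $M$ be the matrix whose only nonzero entries are among
\[
M_{a,a+1}=-u^{j_a}\quad(1\leq a<\ell),\qquad M_{a,1}=\alpha_a\,u^{-(j_1+\dots+j_{a-1})}\quad(1\leq a\leq\ell).
\]
These lie in $R$ because $p$ is pure. They satisfy \eqref{eq:type}, since $u^j$ occurs in $\alpha_a$ only if $2j\equiv a\pmod n$. Expanding along the first column gives $\det(tI+M)=p$.
\end{proof}

For $w=0$ the positions of the dominoes matter. A \emph{maximum packing} of $\bc$ is a collection of $\nu(\bc)$ dominoes with sum at most $\bc$. Each domino in it lies within one run $C$, and exactly $\nu(\bc_C)$ lie in $C$.

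\begin{lem}\label{lem:pairs}
Let $\bc\in\N^n$.
\begin{itemize}
\item[(i)] If $\zero\leq\bb\leq\bc$, then $\sigma(\bb)\leq\sigma(\bc)$.
\item[(ii)] There is a maximum packing of $\bc$, with integer positions $i_1\leq\dots\leq i_{\nu(\bc)}<i_1+n$, for which there are $\sigma(\bc)$ disjoint pairs $\{k,k+1\}$ with $i_{k+1}-i_k\leq2$.
\end{itemize}
\end{lem}

\begin{proof}
Each run of $\bb$ lies in a run of $\bc$, and both $\nu$ and the floor function are superadditive. This gives (i).

For (ii), if $\bc$ has a zero entry, rotate the indices so that $c_{n-1}=0$. Take positions in $\{0,\dots,n-1\}$ and choose a maximum packing that minimizes their sum. Suppose that $i_{k+1}-i_k\geq3$. Then no domino covers the index $i_{k+1}-1$. The entry of $\bc$ there must be zero, since otherwise we could move the domino at $i_{k+1}$ down by one. So the two dominoes lie in different runs. Within each run, consecutive positions therefore differ by at most $2$, and we pair them off in order.
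\end{proof}

A pure polynomial of type $(2r,0)$ can be written as
\[
p=u^rg(t^2/u)+(\text{terms of weight at least }2r+n),
\]
where $g\in\F[T]$ is monic of degree $r$ and $g(0)\neq0$. Let $s(p)$ be the number of irreducible quadratic factors of $g$ over $\F$, counted with multiplicity. In particular $s(p)=0$ if $\F=\C$.

\begin{prop}\label{prop:zero}
A pure polynomial $p$ of type $(2r,0)$ admits $\bb$ if and only if $\bb$ is a sum of $r$ dominoes and $\sigma(\bb)\geq s(p)$.
\end{prop}

\begin{proof}
Write $\bar p=u^rg(t^2/u)$. Suppose first that $p$ admits $\bb$, with matrix $M$. By Lemma~\ref{lem:necessary}, $\bb$ is a sum of $r$ dominoes. If $\bb$ has no zero entry, then $\sigma(\bb)=\lfloor r/2\rfloor\geq s(p)$. Otherwise we may assume that $b_{n-1}=0$ and regard the labels as integers in $\{0,\dots,n-2\}$. A term $u^j$ in $M_{ab}$ then has
\[
2j=1+\kappa(a)-\kappa(b)+n\epsilon
\]
for an integer $\epsilon\geq0$. Let $\bar M$ consist of the terms with $\epsilon=0$. Comparing weights shows that $\det(tI+\bar M)=\bar p$. As $\bar M_{ab}=0$ when $\kappa(b)\geq\kappa(a)+2$, the matrix $\bar M$ is block triangular with respect to the runs $C$ of $\bb$. The block belonging to $C$ has size $2\nu(\bb_C)$, and it contributes a factor of $\bar p$ over $\F$ that is homogeneous for the integer weight. So $g$ is a product of polynomials in $\F[T]$ of degrees $\nu(\bb_C)$, and $s(p)\leq\sigma(\bb)$.

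For the converse, apply Lemma~\ref{lem:pairs}(ii) to write $\bb$ as a sum of dominoes at positions $i_1\leq\dots\leq i_r<i_1+n$, and select $s(p)$ of the pairs $\{k,k+1\}$ that it provides. Let $E=\F[T]/(g)$, in which $T$ is invertible. Each ordering of the irreducible factors of $g$ gives a maximal chain of ideals of $E$. So there is a complete flag of subspaces $0=E_0\subset\dots\subset E_r=E$ in which $E_k$ is an ideal unless $k$ is the smaller member of a selected pair. For $m\in\Z$, let $\beta(m)=\#\{k:i_k\leq m\}$. We have
\begin{equation}\label{eq:flag}
E_{\beta(m)}\subseteq E_{\beta(m+1)}\qquad\text{and}\qquad T^{-1}E_{\beta(m)}\subseteq E_{\beta(m+2)}.
\end{equation}
The second inclusion is clear if $E_{\beta(m)}$ is an ideal. If not, then $k=\beta(m)$ satisfies $i_{k+1}\leq i_k+2\leq m+2$, and $E_{k+1}$ is an ideal.

Now let $V=K[t]/(p)$, and let $V^{(m)}$ be the $\F$-span of the monomials $t^au^j$ of weight $m$ with $0\leq a<2r$. Every element of $V$ is uniquely a series with one term in each $V^{(m)}$, these terms vanishing for $m\ll0$. We identify $V^{(m)}$ with the weight $m$ part of $\F[t,u,u^{-1}]/(\bar p)$. That part is $t^mE$, where $T=t^2/u$. Under this identification, multiplication by $u$ sends $t^m\phi$ to $t^{m+2}T^{-1}\phi$. Multiplication by $t$ in $V$ sends $t^m\phi$ to $t^{m+1}\phi$ plus terms of weight at least $m+1+n$.

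Let $L\subset V$ consist of the series whose term of weight $m$ lies in $t^mE_{\beta(m)}$ for every $m$. Its elements have no terms of weight less than $i_1$, and it contains every series whose terms all have weight at least $i_r$. Since $i_r<i_1+n$, it follows from \eqref{eq:flag} that $L$ is a graded $R[t]$-submodule. It is free of rank $2r$ over $R$, and $t$ has characteristic polynomial $p$ on it. In weight $m$, the quotient $L/uL$ has dimension $\beta(m)-\beta(m-2)$, which is the number of $k$ with $m\in\{i_k,i_k+1\}$. Hence $p$ admits $\bb$.
\end{proof}

\section{Packing dominoes}\label{sec:domino}

By Lemma~\ref{lem:add}, we need to divide $\bd$ among the pure factors of $p_f$. The difficulty lies with the factors of negative winding number, and this section supplies the vectors for them.

Call $\br\in\N^n$ a \emph{ring} if $\br+\one\in\D$. Every ring has size congruent to $n$ modulo $2$, and adding a domino to a ring gives a ring. If $n$ is even, then $\zero$ is a ring. If $i_1<\dots<i_k<i_{k+1}=i_1+n$ are integers with all consecutive differences odd, then $\be_{i_1}+\dots+\be_{i_k}$ is a ring, as one sees by tiling each interval $[i_a,i_{a+1}]$ with dominoes. In particular, each $\be_i$ is a ring if $n$ is odd.

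\begin{lem}\label{lem:exchange}
Let $\br$ be a ring.
\begin{itemize}
\item[(i)] If $\br'$ is a ring with $|\br'|<|\br|$, then $\br+\br'$ is a sum of two rings of sizes $|\br|-2$ and $|\br'|+2$.
\item[(ii)] If $|\br|\geq2$, then there is a ring of size $|\br|-2$ that is at most $\br$.
\end{itemize}
\end{lem}

\begin{proof}
We round partial sums, a device familiar from cyclic scheduling \cite{BOR}. Write $\bz=\br+\one$ and $\bz'=\br'+\one$ as sums of dominoes, with $b_i$ and $b_i'$ dominoes at position $i$. Some convex combination $(x_i)$ of $(b_i)$ and $(b_i')$ has sum $\sum b_i-1$. Extend it periodically, choose $\eta:\Z\to\R$ with $\eta_i-\eta_{i-1}=x_i$, and put $b_i''=\lfloor\eta_i\rfloor-\lfloor\eta_{i-1}\rfloor$. This sequence is periodic and has the same sum as $(x_i)$. The numbers $b_i''$ and $y_i=b_{i-1}''+b_i''$ are obtained by rounding $x_i$ and $x_{i-1}+x_i$ up or down. So $b_i''$ lies between $b_i$ and $b_i'$, and $y_i$ lies between $z_i$ and $z_i'$. It follows that $\by$ and $\bz+\bz'-\by$ belong to $\D$ and are at least $\one$. Subtracting $\one$ from each proves (i).

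For (ii), use the same construction with $\br'=\zero$ if $n$ is even and $\br'=\be_i\leq\br$ if $n$ is odd. Then $\by\leq\bz$.
\end{proof}

Call $\bm\in\N^n$ a \emph{remainder} of $\bc$ if it is obtained from $\bc$ by subtracting some or all of the dominoes of a maximum packing.

\begin{lem}\label{lem:peel}
Let $\bm$ be a remainder of $\bc$, and assume that $\bm\neq\zero$ if $n$ is odd. There is a ring $\br\leq\bm$ such that $\bm-\br$ is a remainder of $\bc+\one$ of size $\delta(\bc+\one)$.
\end{lem}

\begin{proof}
For any ring $\br\leq\bm$, the vector $(\bc+\one)-(\bm-\br)$ lies in $\D$. So $|\bm-\br|$ is at least $\delta(\bc+\one)$ and has the same parity, and we only need to attain equality. Fix a maximum packing that gives $\bm$. Write $\bm=\bb+\bm^*$, where $\bb$ is the sum of the dominoes of the packing that were not subtracted, and $|\bm^*|=\delta(\bc)$.

If $n$ is even and $\bm^*=\zero$, or if $n$ is odd and $|\bm^*|=1$, take $\br=\bm$. If $n$ is odd and $\bm^*=\zero$, take $\br=\bm-\be_i$, where $\be_i+\be_{i+1}$ is one of the dominoes of $\bb$. This leaves size $1$, which is optimal by parity.

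In the remaining cases, list the support of $\bm^*$ as $i_1<\dots<i_h$ and put $i_{h+1}=i_1+n$. Let $k$ be the number of gaps $[i_a,i_{a+1}]$ for which $i_{a+1}-i_a$ is odd. The left endpoints of these odd gaps give a ring of size $k$ that is at most $\bm^*$; if $k=0$, then $n$ is even and this ring is $\zero$. Adding $\bb$ to it gives a ring $\br$ with $|\bm-\br|=\delta(\bc)-k$.

To see that this is optimal, consider an odd gap. One of the positions $i_a+1,i_a+3,\dots,i_{a+1}-2$ carries no domino of the packing. Otherwise those dominoes, together with two units of $\bm^*$ at the endpoints, could be retiled using one more domino. (If $h=1$, then $n$ is odd and $|\bm^*|\geq2$, so two units are available.) Choose one such free position in each odd gap. Define $\epsilon\in\{\pm1\}^n$ to be $+1$ on the support of $\bm^*$ and to alternate in sign, except that $\epsilon_i=\epsilon_{i+1}=-1$ at each of the $k$ chosen positions $i$. Then $\epsilon\cdot\one=-k$. The scalar product of $\epsilon$ with any domino is nonpositive, and it is zero for those in the packing. Therefore $\epsilon\cdot\bc=|\bm^*|$, and
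\[
\delta(\bc+\one)\geq\epsilon\cdot(\bc+\one)=\delta(\bc)-k.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:pack}
Let $\bm$ be a remainder of $\bc$. Let $(\ell_1,w_1),\dots,(\ell_h,w_h)$ be pairs of positive integers with $\ell_k\equiv nw_k\pmod2$ and $\ell_1/w_1\geq\dots\geq\ell_h/w_h$. Put
\[
J_k=w_1+\dots+w_k\qquad\text{and}\qquad a_k=|\bm|-\ell_1-\dots-\ell_k,
\]
and suppose that $a_k\geq\delta(\bc+J_k\one)$ for $1\leq k\leq h$. Then there are $\bc^1,\dots,\bc^h\in\N^n$, with sum at most $\bm$, such that $|\bc^k|=\ell_k$ and $\bc^k+w_k\one\in\D$.
\end{prop}

\begin{proof}
If $n$ is odd and $\ell_k\leq w_k$, then any vector of size $\ell_k$ can serve as $\bc^k$, because $\be_i+\one$ and $2\cdot\one$ lie in $\D$. Such indices $k$ come last, and $a_h\geq0$, so these vectors can be chosen at the end from whatever is left. We may thus assume that $\ell_k>w_k$ for all $k$ when $n$ is odd. Let $J=J_h$.

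We first find rings $\br^1,\dots,\br^J$, with sum at most $\bm$, such that the numbers $\rho_j=|\bm|-|\br^1|-\dots-|\br^j|$ satisfy
\begin{equation}\label{eq:dominate}
\rho_{J_k}\leq a_k\qquad(1\leq k\leq h).
\end{equation}
If $n$ is even, repeated use of Lemma~\ref{lem:peel} gives $\rho_j=\delta(\bc+j\one)$ for $j\geq1$, and \eqref{eq:dominate} follows.

If $n$ is odd, then $\rho_0\geq J$ and $a_k\geq J-J_k$. Apply Lemma~\ref{lem:peel} for as long as it leaves $\rho_j\geq J-j$; this ensures that the next remainder is nonzero when $j<J$. Suppose that at some step $j$ it would leave less. Since $\rho_{j-1}\geq J-j+1$, we can use Lemma~\ref{lem:exchange}(ii) to shrink $\br^j$ until $\rho_j$ is $J-j$ or $J-j+1$. We then take all later rings to be unit vectors. For each $k$, either $\rho_{J_k}=\delta(\bc+J_k\one)$ or $\rho_{J_k}\leq J-J_k+1\leq a_k+1$. As $\rho_{J_k}\equiv a_k\pmod2$, we again obtain \eqref{eq:dominate}.

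Let the $k$th group consist of the $w_k$ rings $\br^j$ with $J_{k-1}<j\leq J_k$, where $J_0=0$, and let $x_k$ be its total size. Then $x_k\equiv\ell_k\pmod2$, and \eqref{eq:dominate} says that the partial sums of $(x_k)$ are at least those of $(\ell_k)$. If the two sequences differ, let $k$ be the first index where they do, so that $x_k\geq\ell_k+2$.

Suppose that $x_{k'}<\ell_{k'}$ for some $k'>k$, and take the first such $k'$. Then
\[
x_k/w_k>\ell_k/w_k\geq\ell_{k'}/w_{k'}>x_{k'}/w_{k'},
\]
so some ring in group $k$ is larger than some ring in group $k'$. By Lemma~\ref{lem:exchange}(i) we can move two units from group $k$ to group $k'$. If there is no such $k'$, we use Lemma~\ref{lem:exchange}(ii) to discard two units from group $k$. That group does contain a ring of size at least $2$, since $x_k>0$ when $n$ is even and $x_k>w_k$ when $n$ is odd.

Either move preserves \eqref{eq:dominate} and decreases $\sum|x_k-\ell_k|$. Eventually $x_k=\ell_k$ for all $k$, and we let $\bc^k$ be the sum of the $k$th group.
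\end{proof}

\section{The general case}\label{sec:main}

\begin{thm}\label{thm:main}
Let $n\geq1$, $\bd\in\N^n$, $d=|\bd|$ and $q=\min_i d_i$.
\begin{itemize}
\item[(a)] A form $f\in\HH_d^{C_n}$ equals $F_A$ for some $A\in\CWS_\C(\bd)$ if and only if $f_w=0$ for $w>q$ and $t^{\delta(\bd-w\one)}$ divides $f_w$ for $0\leq w\leq q$.
\item[(b)] A form $f\in\HH_d^{D_{2n}}$ equals $F_A$ for some $A\in\CWS_\R(\bd)$ if and only if it satisfies the conditions in {\rm(a)} and $f_q$ either is zero or has at most $4\,\sigma(\bd-q\one)$ roots outside $\R\cup\ii\R$, counted with multiplicity.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:global}, we must decide when $p_f$ admits $\bd$. Group the roots of $p_f$ by valuation. By the theory of Newton polygons \cite[II.6]{Neu}, this factors $p_f$ over $R$ into a power of $t$ and one monic polynomial for each side of its Newton polygon. The factorization is unique and the substitution $(t,u)\mapsto(\omega t,\omega^2u)$ preserves valuations, so the factors are graded, and hence pure. Write
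\[
p_f=p^+\,p^0\,p_1^-\cdots p_h^-\,t^a,
\]
with the factors in order of increasing valuation. Here $p^+$ is the product of the factors with positive winding number, $p^0$ has type $(2r,0)$, and $p_k^-$ has type $(\ell_k,-w_k)$ with $w_k>0$. The ordering means that the ratios $\ell_k/w_k$ decrease. Let $g$ and $s=s(p^0)$ be as in Proposition~\ref{prop:zero}. If there is no factor $p^0$, we put $r=s=0$ and $g=1$.

In a pure polynomial of type $(\ell,w)$, the part of lowest weight is a multiple of a power of $u$ if $w>0$, and it is $t^\ell$ if $w<0$. Parts of lowest weight multiply. So if $q'$ denotes the sum of the winding numbers of the factors of $p^+$, then $q'$ is the largest $w$ with $f_w\neq0$, and
\begin{equation}\label{eq:top}
f_{q'}(t)=\text{const}\cdot t^{a_0}g(t^2),\qquad\text{where }a_0=d-\deg p^+-2r.
\end{equation}
When $\F=\R$, it follows that $f_{q'}$ has exactly $4s$ roots outside $\R\cup\ii\R$.

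\smallskip
\emph{Necessity.} Suppose that $p_f$ admits $\bd$. If $t^{d-\ell}$ occurs in $f_w$ with $w\geq0$, Lemma~\ref{lem:necessary} gives a vector $\bc\leq\bd$ of size $\ell$ with $\bc-w\one\in\D$. Hence $w\leq q$ and $\delta(\bd-w\one)\leq d-\ell$. These are the conditions in (a).

If $\F=\R$ and $f_q\neq0$, then $q'=q$. By Lemma~\ref{lem:add} and Proposition~\ref{prop:nonzero}, the factors of $p^+$ use up a part of $\bd$ that is at least $q\one$. So $p^0$ admits some $\bb\leq\bd-q\one$. Proposition~\ref{prop:zero} and Lemma~\ref{lem:pairs}(i) give $s\leq\sigma(\bb)\leq\sigma(\bd-q\one)$, as required.

\smallskip
\emph{Sufficiency.} Suppose that the conditions hold. Then $q'\leq q$, and we put $\bc=\bd-q'\one$. Let $J_k=w_1+\dots+w_k$ and $a_k=a_0-\ell_1-\dots-\ell_k$. For $0\leq k\leq h$, the Newton polygon has a vertex given by a monomial of $p_f$ with $t$-exponent $a_k$ and winding number $q'-J_k$. The last of these monomials has the largest winding number among those with $t$-exponent $a$. Since $f_{-w}=\overline{f_w}$, that number is nonnegative. Thus $0\leq q'-J_k\leq q$ for all $k$, and the divisibility conditions give
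\begin{equation}\label{eq:vertices}
a_k\geq\delta(\bc+J_k\one)\qquad(0\leq k\leq h).
\end{equation}

Let $e^+=(\deg p^+-nq')/2$ be the order of the constant coefficient of $p^+$. Then $|\bc|-a_0=2(e^++r)$, so the case $k=0$ of \eqref{eq:vertices} says that $e^++r\leq\nu(\bc)$. We also have $s\leq\sigma(\bc)$. This is trivial over $\C$. Over $\R$ it is the hypothesis if $q'=q$, while if $q'<q$ then $\bc$ has no zero entry and $\sigma(\bc)=\lfloor\nu(\bc)/2\rfloor\geq\lfloor r/2\rfloor\geq s$.

Take the maximum packing of $\bc$ from Lemma~\ref{lem:pairs}(ii). Choose $r$ of its dominoes, including $s$ of the pairs, and call their sum $\bb$. Each of these pairs lies within one run of $\bb$, so $\sigma(\bb)\geq s$. By Proposition~\ref{prop:zero}, $p^0$ admits $\bb$.

Next choose $e^+$ further dominoes of the packing. To each factor of $p^+$, of type $(\ell,w)$, assign $w\one$ together with $(\ell-nw)/2$ of these dominoes. By Proposition~\ref{prop:nonzero}, the factor admits the resulting vector.

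What is left of $\bd$ is a remainder $\bm$ of $\bc$, of size $a_0$. By \eqref{eq:vertices}, Proposition~\ref{prop:pack} applies and gives vectors $\bc^k$. Each $p_k^-$ admits $\bc^k$, again by Proposition~\ref{prop:nonzero}. Finally, $t^a$ admits $\bm-\sum\bc^k$, which has size $a$. Lemma~\ref{lem:add} shows that $p_f$ admits $\bd$.
\end{proof}

\begin{example}[$n=6$, $d=16$]
Let $\bd=(4,2,2,4,2,2)$. For $w=0,1,2$, the numbers $\delta(\bd-w\one)$ are $0,2,4$. So a form in $\HH_{16}^{C_6}$ has a representation with these block sizes exactly when $t^2\mid f_1$ and $t^4\mid f_2$. Since $\deg f_2\leq4$, the extra condition in (b) then holds automatically.
\end{example}

\begin{example}[$n=6$, $d=10$]\label{ex:real}
Let $\bd=(2,2,1,2,2,1)$. Here $\delta(\bd)=\delta(\bd-\one)=0$, so every form in $\HH_{10}^{C_6}$ comes from $\CWS_\C(\bd)$. But $\bd-\one$ has two runs with one domino each, so $\sigma(\bd-\one)=0$. For small real $\varepsilon\neq0$, the form
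\[
f=\prod_{k=1}^5\left(t^2-k^2(x^2+y^2)\right)+\varepsilon\left(t^4+(x^2+y^2)^2\right)\operatorname{Re}(x+\ii y)^6
\]
is hyperbolic and dihedrally invariant, and it has $f_1=\frac\varepsilon2(t^4+1)$. It therefore does not come from $\CWS_\R(\bd)$. After reordering the block sizes to $(2,2,2,2,1,1)$, it does have a real representation.
\end{example}

\begin{cor}\label{cor:universal}
Let $|\bd|=d=qn+m$ with $0\leq m<n$. Then $A\mapsto F_A$ maps $\CWS_\C(\bd)$ onto $\HH_d^{C_n}$ if and only if $\bd\geq q\one$ and $\delta(\bd-q\one)\leq1$. It maps $\CWS_\R(\bd)$ onto $\HH_d^{D_{2n}}$ if and only if, in addition, $q=0$ or $\sigma(\bd-q\one)=\lfloor m/4\rfloor$.
\end{cor}

\begin{proof}
Note that $\min d_i\leq q$. For any invariant form, $f_w$ has degree at most $d-n|w|$, and all of its exponents are congruent to $d-nw$ modulo $2$.

Suppose that the conditions hold. Adding $\one$ to a vector preserves the inequality $\delta\leq1$, because $\one\in\D$ for even $n$ and $\one\pm\be_i\in\D$ for odd $n$. So for $0\leq w\leq q$, the number $\delta(\bd-w\one)$ is the residue of $d-nw$ modulo $2$, and Theorem~\ref{thm:main}(a) imposes no condition. In the dihedral case $f_q$ is real, is even or odd, and has degree at most $m$. Unless it is zero, it has at most $4\lfloor m/4\rfloor$ roots outside the two axes. If $q=0$, then $f_0=f(t,1,0)$ has only real roots. So (b) imposes no condition either.

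For the converse, let $\chi\in\{0,1\}$ be the parity of $d$, and consider
\[
f^\circ=t^\chi\prod_{k=1}^{\lfloor d/2\rfloor}\left(t^2-k^2(x^2+y^2)\right).
\]
If $q=0$, this form already forces $\delta(\bd)\leq1$. If $q\geq1$, write $m=m_0+2m_1+4m_2$ with $m_0,m_1\in\{0,1\}$, and take
\[
f=f^\circ+\varepsilon\,t^{m_0}(t^2+x^2+y^2)^{m_1}\left(t^4+(x^2+y^2)^2\right)^{m_2}\operatorname{Re}(x+\ii y)^{nq}.
\]
The roots of $f^\circ(t,\cos\theta,\sin\theta)$ are distinct, so $f\in\HH_d^{D_{2n}}$ for small $\varepsilon\neq0$. Here $f_q$ is nonzero, vanishes to order at most $1$ at $t=0$, and has $4m_2$ roots outside the axes. Theorem~\ref{thm:main} now forces $\bd\geq q\one$ and $\delta(\bd-q\one)\leq1$. In the real case it also forces $\sigma(\bd-q\one)\geq m_2=\lfloor m/4\rfloor$, and the reverse inequality always holds.
\end{proof}

Up to a permutation of the basis, the space $\CWS_\F(n,d)$ of \cite{SV} is $\CWS_\F(\bd)$ with $\bd-q\one=(1,\dots,1,0,\dots,0)$. This vector has $\nu=\lfloor m/2\rfloor$ and $\sigma=\lfloor m/4\rfloor$. Hence every $f\in\HH_d^\Gamma$ is $F_A$ for some $A\in\CWS_\F(n,d)$. Padding $A$ with zeros answers \cite[Question~8.2]{SV} affirmatively.

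\section{Applications to the numerical range}\label{sec:range}

The numerical range of a square matrix $B$ is the convex set $\W(B)=\{\xi^*B\xi:\|\xi\|=1\}$. Let $n\geq2$, and let $X=\W(B)$ be invariant under multiplication by $\omega$. When $\F=\R$, assume that it is also invariant under conjugation. The form $F_B$ need not be invariant, but, as in the proof of \cite[Theorem~7.1]{SV}, a suitable factor of it is.

The set $X$ is determined by its support function $\lambda_X(x,y)=\max\{ax+by:a+\ii b\in X\}$, and $-\lambda_X(x,y)$ is the smallest root of $F_B(t,x,y)$. Let $\Sigma\subset\R^3$ be the graph $t=-\lambda_X(x,y)$. Define $h_X$ to be the product of the distinct irreducible factors of $F_B$ that vanish on a nonempty open subset of $\Sigma$, normalized by $h_X(1,0,0)=1$. These open subsets have dense union, so $h_X$ vanishes on $\Sigma$. Taking resultants in $t$ shows that it divides every form vanishing on $\Sigma$. Thus $h_X$ depends only on $X$, and it is hyperbolic and $\Gamma$-invariant.

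\begin{cor}\label{cor:range}
Let $\bd\in\N^n$ and $e=\deg h_X$. There is a matrix $A\in\CWS_\F(\bd)$ with $\W(A)=X$ if and only if $e\leq|\bd|$ and $t^{|\bd|-e}h_X$ satisfies the conditions of Theorem~\ref{thm:main} for $\F$ and $\bd$.
\end{cor}

\begin{proof}
By convexity and invariance, $0\in X$, so $\lambda_X\geq0$. Hence $-\lambda_X$ is the smallest root of $t^{|\bd|-e}h_X$. If this form equals $F_A$, then $\W(A)=X$.

Conversely, suppose that $\W(A)=X$ with $A\in\CWS_\F(\bd)$. Then $F_A=h_Xg$, where $g$ is hyperbolic and $\Gamma$-invariant. By Theorem~\ref{thm:global} and Lemma~\ref{lem:add}, $p_{h_X}$ admits some $\bd'\leq\bd$. So $t^{|\bd|-e}p_{h_X}$ admits $\bd$, and Theorems~\ref{thm:global} and~\ref{thm:main} finish the proof.
\end{proof}

If $B$ has size $d$, then $e\leq d$. Corollaries~\ref{cor:universal} and~\ref{cor:range} therefore give a matrix $A\in\CWS_\F(n,d)$, of the same size as $B$, with $\W(A)=\W(B)$. This is \cite[Conjecture~7.3]{SV}. If $F_B$ itself is $C_n$-invariant, we can arrange $F_A=F_B$ with $A\in\CWS_\C(n,d)$. Since this form determines all higher rank numerical ranges \cite{GW}, we also obtain \cite[Conjecture~7.7]{SV}.

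\section{Open questions}\label{sec:questions}

For a real matrix $A$, the reflection acts on the Hermitian pencil by complex conjugation. One can instead ask that it act by a unitary matrix, as in \cite[Section~8.2]{SV}. Our results do not cover this variant.

\begin{question}
Given a projective unitary representation of $D_{2n}$ on $\C^d$, which forms in $\HH_d^{D_{2n}}$ are determinants of Hermitian pencils that are equivariant for it?
\end{question}

Over $\R$, Proposition~\ref{prop:zero} distributes the roots of $g$ among the runs of a sum of dominoes, and there is often more than one way to do so. This suggests a finer problem than existence.

\begin{question}
For given $f$ and $\bd$, how many connected components does the set $\{A\in\CWS_\F(\bd):F_A=f\}$ have?
\end{question}

\end{document}
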